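\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[left=3.2cm, right=3.2cm, top=2.6cm, bottom=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{{\bm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\begin{document}

\title{A short proof of compactness for the gauged Witten equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Xu proved that solutions of the perturbed gauged Witten equation over a fixed $r$-spin curve, with bounded energy, are compact up to gauge transformations and the breaking of solitons. We give a short self-contained proof, under weaker hypotheses. The uniform $C^0$-bound follows from the pigeonhole principle and the elementary maximum principle, and the breaking is controlled by Stokes' theorem. Neither energy quantization at infinity nor exponential decay of the section is needed.
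\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the compactness problem for the gauged Witten equation, the elliptic system behind Witten's gauged linear $\sigma$-model \cite{Wi}. The unknowns are a connection over a punctured Riemann surface and a section of a bundle with noncompact fibre. Before any bubbling analysis can begin, one must show that an energy bound confines the section to a compact set.

The system has two ancestors, and each has its own way to do this. For the symplectic vortex equation \cite{CGS, Mu} the section is holomorphic, and convexity of the target gives a maximum principle \cite{CGMS}. For the Witten equation of a nondegenerate quasi-homogeneous polynomial, Fan--Jarvis--Ruan \cite{FJR1, FJR2} control the section by the gradient of the polynomial.

Tian and Xu \cite{TX} studied the coupled system for a superpotential $W = pQ(x)$, perturbed near the broad punctures. Here the section is not holomorphic and $|\nabla W|$ is not proper, so neither argument applies as it stands. Their compactness theorem is the basis of the virtual cycle construction in \cite{TX2}. Their later theory of geometric phases \cite{TX3, TX4} has an easier $C^0$-estimate, but it concerns a different, unperturbed equation whose solutions are holomorphic. For the perturbed equation we know of no proof other than the original one.

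\subsection{The main result}

We reprove the compactness theorem of \cite{TX}, which is stated there as Theorems 1.3 and 6.5. (Numbers refer to the arXiv version.) The precise formulation is Theorem \ref{thm:main} below.

\begin{thm}[Tian--Xu]
Fix a rigidified $r$-spin curve. Given stable solutions of the perturbed gauged Witten equation with uniformly bounded energies, one can pass to a subsequence and apply gauge transformations so that they converge to a stable solution.
\end{thm}

Our assumptions, Hypotheses \ref{hyp:X} and \ref{hyp:P}, follow from those of \cite{TX}. We do not need the bounded geometry condition ({\bf X2}) of that paper, the conditions ({\bf Q1}) and ({\bf Q2}) on $Q$, or any condition on second and higher derivatives of the perturbation. The Morse condition is relaxed to finiteness of the critical set. One normalization in the definition of the perturbation must be read so as to be gauge covariant; see Remark \ref{rem:h}. The other results of \cite{TX}, namely the decay rate, the topological energy bound and the Fredholm theory, are neither used nor reproved.

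\subsection{The method and earlier work}

Tian and Xu found a proper function $\mc F$ on the target such that $\Delta \mc F(u) \geq -C$ for every solution of bounded energy. They apply the maximum principle on small disks around the points where a sequence might escape to infinity. For this they must first show that such points are isolated. That is the purpose of their energy quantization theorem \cite[Section 7]{TX}, whose long proof analyzes the equation separately near each component of ${\rm Crit}\, W$ and away from it.

We apply the maximum principle on annuli instead. On a broad end, the perturbed superpotential has no critical point at infinity, so a circle $\{s\} \times S^1$ which carries little energy is mapped into a fixed compact set. If the total energy is at most $E$, such circles occur with gaps of length $O(E)$. The inequality $\Delta \mc F(u) \geq -C$ then bounds $\mc F(u)$ in the gaps. On the rest of the surface the moment map term dominates the perturbation, and it suffices to look at a maximum point. This argument, given in Subsection \ref{subsec:C0}, replaces all of \cite[Section 7]{TX}.

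The second saving concerns the breaking of solitons, for which \cite{TX} relies on the exponential estimates of its Section 4. We use only that the energy of a cylinder which stays near one critical point is, up to a small error, a boundary term.

The individual tools are not new. The function $\mc F$ and the differential inequality are due to Tian--Xu \cite[Lemma 2.4, Proposition 8.2]{TX}, who built on \cite{CGS, CGMS, FJR1}; we include proofs. Using the energy to bound the length of an excursion to infinity, and then applying a maximum principle, is a known device in Floer theory. The closest instances we know are in Abbondandolo--Schwarz \cite{AS}, Abbondandolo--Merry \cite{AM} and Merry--Uljarevic \cite{MU}. Reading off the energy of a neck from an action functional goes back to Floer \cite{Fl}. Selecting solitons by a maximal list is taken from \cite[Section 8.2]{TX}, where it is attributed to \cite{MT}. Our contribution is the observation that these tools suffice.

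\subsection{Organization of the paper}

Section \ref{sec:setup} sets up the equation, and Section \ref{sec:C0} proves the $C^0$-bound. Section \ref{sec:ends} treats the broad ends. Section \ref{sec:proof} states and proves the compactness theorem. Appendix \ref{app} lists the textbook results that we quote and derives a local compactness lemma from them.

\section{The perturbed equation and its local model}\label{sec:setup}

We recall the setting of \cite[Sections 2 and 3]{TX}. Our moment maps are real valued, and equal $\ii$ times those used there. The gradient of a complex function means the gradient of its real part.

\subsection{The target space}

Let $(X, \omega, J)$ be a K\"ahler manifold with a holomorphic $\mb C^*$-action which is Hamiltonian on $S^1$. The moment map $\mu_0: X \to \mb R$ is normalized so that $\nabla \mu_0$ generates the flow $x \mapsto e^t x$. Let $Q: X \to \mb C$ be holomorphic and homogeneous of degree $r \geq 2$, with a unique critical point $\star$.

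\begin{hyp}\label{hyp:X}\hfill
\begin{enumerate}
\item[({\bf H1})] $\omega$ vanishes on $\pi_2(X)$.
\item[({\bf H2})] $\mu_0$ is proper, and $c_X^{-1} \mu_0 - c_X \leq |\nabla \mu_0|^2 \leq c_X(\mu_0 + 1)$ for some $c_X > 0$.
\item[({\bf H3})] $0 \leq \nabla^2 \mu_0 \leq r$.
\end{enumerate}
\end{hyp}

These are ({\bf X1}), ({\bf X3}) and ({\bf X4}) of \cite{TX}. Put $\wt X = X \times \mb C$ and $W(x, p) = pQ(x)$. The torus $G = S^1 \times S^1$ and its complexification act by
\[
(\zeta_0, \zeta_1)(x, p) = (\zeta_0 \zeta_1 x, \zeta_1^{-r} p).
\]
A single scalar always acts through the first factor. The moment map is $\mu = (\mu_0, \mu_1)$, where $\mu_1 = \mu_0 - \frac r2 |p|^2 + \tau$ and $\tau \in \mb R$ is fixed. For $\xi \in \mb R^2$, the field $\nabla(\xi \cdot \mu)$ generates $e^{t\xi}$, and $\mc X_\xi := J \nabla (\xi \cdot \mu)$ generates $e^{\ii t \xi}$.

An $r$-th root of unity $\gamma$ is {\bf broad} if it fixes a point of $X$ other than $\star$, and {\bf narrow} otherwise. For each broad $\gamma$ we are given a perturbed superpotential
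\[
W_\gamma = F_0 + F_1 + \cdots + F_k, \qquad F_0 = W, \quad F_k = -a_\gamma p.
\]
Here $2 \leq k \leq r$, $a_\gamma \in \mb C^*$, and for $0 < l < k$ the function $F_l$ is holomorphic on $X$ and homogeneous of degree $l$.

\begin{hyp}\label{hyp:P}\hfill
\begin{enumerate}
\item[({\bf H4})] For $l \geq 1$, $F_l$ is $\gamma$-invariant and $|\nabla F_l|$ is bounded.
\item[({\bf H5})] $|\nabla W_\gamma| \geq c_\gamma > 0$ outside a compact set $K_\gamma \subset \wt X$.
\item[({\bf H6})] The set $\mc Z_\gamma$ of $\gamma$-fixed critical points of $W_\gamma$ is finite.
\end{enumerate}
\end{hyp}

These follow from \cite[Hypothesis 2.8]{TX}. Indeed, ({\bf H4}) and ({\bf H5}) are contained in it. By invariance, $\mc Z_\gamma$ is the critical set of the restriction of $W_\gamma$ to the fixed locus of $\gamma$. So it is discrete by the Morse condition ({\bf P4}) of \cite{TX}, and compact by ({\bf H5}).

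For $\eta \in \mb C^2$ we have $F_l \circ e^\eta = e^{\rho_l(\eta)} F_l$, where
\[
\rho_0(\eta) = r\eta_0, \qquad \rho_l(\eta) = l(\eta_0 + \eta_1) \quad (0 < l < k), \qquad \rho_k(\eta) = -r \eta_1.
\]
For $\delta \in (0, 1]$ put $F_l^{(\delta)} = \delta^r F_l \circ \delta^{-1}$ and $W_\gamma^{(\delta)} = \delta^r W_\gamma \circ \delta^{-1}$. Then $F_l^{(\delta)}$ is $F_l$ times a number in $(0, 1]$, and $F_0^{(\delta)} = W$. The $\gamma$-fixed critical set of $W_\gamma^{(\delta)}$ is $\delta \mc Z_\gamma$.

For $b \in (0, 1)$ define
\[
\mc F = \frac{1-b}{r} \mu_0 + \frac b2 |p|^2 + 2, \qquad \mc E = \nabla \mc F, \qquad \mc H = \nabla^2 \mc F.
\]

\begin{lemma}\label{lem:F}\hfill
\begin{enumerate}
\item $\mc F \geq 1$ is proper, $G$-invariant and comparable to $1 + |\mu|$, and $|\mc E|^2 \leq C \mc F$.
\item $\mc H$ is $J$-invariant and $0 \leq \mc H \leq 1$.
\item $dF_l(\mc E) = c_l F_l$ for real constants $c_l$, and $c_0 = 1$.
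\item For every sufficiently large $\Lambda$ there are $c, C > 0$ with
\begin{equation}\label{eq:coercive}
\langle \mc E, \Lambda \mu_0 \nabla \mu_0 + \mu_1 \nabla \mu_1 \rangle \geq c \mc F^2 - C.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from ({\bf H2}), which implies $\mu_0 \geq -1$. The field $\mc E$ generates the holomorphic flow $e^{t\xi}$ with $\xi = (1/r, -b/r)$. Hence $\nabla \mc E$ commutes with $J$, and (3) holds with $c_l = \rho_l(\xi)$. The bounds on $\mc H$ come from ({\bf H3}). For (4), put $m = \mu_0 + 1$ and $n = \frac r2 |p|^2$. The left side of \eqref{eq:coercive} equals $\frac{1-b}{r} |\nabla \mu_0|^2 (\Lambda \mu_0 + \mu_1) - 2bn\mu_1$. By ({\bf H2}) this is at least
\[
\frac{1-b}{r} \Big( \frac{\Lambda + 1}{c_X} m^2 - c_X mn \Big) + 2b(n^2 - mn) - C(1 + m + n),
\]
and the quadratic part is positive definite for large $\Lambda$.
\end{proof}

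As in \cite{TX}, we fix any $b$ and $\Lambda > 0$ for which \eqref{eq:coercive} holds, and write $\mu^* = (\Lambda \mu_0, \mu_1)$.

\subsection{The domain and the connections}

Let $\Sigma$ be a closed connected Riemann surface, and let $\Sigma^*$ be the complement of a nonempty finite set of punctures $z_j$. Fix disjoint closed coordinate disks $D_j$ centered at the $z_j$, and write the coordinate as $e^{-z}$ with $z = s + \ii t$. This gives ends $U_j = (0, \infty) \times S^1$, where $S^1 = \mb R/2\pi \mb Z$. Put $U_j(S) = [S, \infty) \times S^1$. We have a smooth conformal metric on $\Sigma$ and a cylindrical one on $\Sigma^*$. The ratio $\sigma$ of their area forms equals $e^{-2s}$ on $U_j$. Norms over $\Sigma$ and $D_j$ refer to the smooth metric, and all others to the cylindrical metric.

A rigidified $r$-spin structure provides a holomorphic line bundle $\mc L \to \Sigma^*$, an isomorphism $\mc L^{\otimes r} \simeq K_{\Sigma^*}$, and frames $\epsilon_j$ over $U_j$ with
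\[
\epsilon_j^{\otimes r} = e^{\ii r \lambda_j t} dz, \qquad \lambda_j \in \tfrac 1r \mb Z.
\]
This is all we use of it. The puncture $z_j$ is called broad or narrow according to its monodromy $\gamma_j = e^{2\pi \ii \lambda_j}$.

Choose a reference metric on $\mc L$ with $|\epsilon_j| = 1$, and let $P_0$ be its unit circle bundle. Let $P_1 \to \Sigma$ be a circle bundle, trivialized over each $D_j$. Together they form a $G$-bundle $P \to \Sigma^*$, and we put $Y = P \times_G \wt X$. Let $A^\circ$ consist of the Chern connection on $P_0$ and a smooth connection on $P_1$ which is trivial over the $D_j$. Then $A^\circ = d + \ii \lambda_j dt$ on $U_j$, where $\lambda_j$ stands for $(\lambda_j, 0)$.

Fix $q > 2$. A $1$-form $a$ of class $W^{1,q}_{loc}$ on $\Sigma^*$ is {\bf decaying} if $e^{\varepsilon s} a \in W^{1,q}(U_j)$ for all $j$ and some $\varepsilon > 0$. In that case $|a| = O(e^{-\varepsilon s})$. Forms in $W^{1,q}(\Sigma)$ are decaying, because a change of variables and the Sobolev embedding give
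\begin{equation}\label{eq:decay}
\| e^s a \|_{L^\infty(U_j)} + \| e^{s/2} a \|_{W^{1,q}(U_j)} \leq C \| a \|_{W^{1,q}(\Sigma)}.
\end{equation}

The gauge group $\mc G$ consists of the continuous maps $g: \Sigma \to G$ such that $g(z_j) = 1$ for all $j$ and $g^{-1} dg$ is decaying. It acts by $g^*(A, u) = (A + g^{-1}dg, g^{-1}u)$. The space $\mc A$ consists of the connections $A = A^\circ + \ii a$, with $a = (a_0, a_1)$ decaying, whose first component is complex gauge equivalent to that of $A^\circ$. This means that there is a continuous map $\psi: \Sigma \to \mb C^*$, necessarily unique, with $\psi^{-1} d\psi$ decaying and
\begin{equation}\label{eq:psi}
\ov\partial \psi = \ii a_0^{0,1} \psi, \qquad \psi(z_j) = 1 \text{ for all } j.
\end{equation}
For $A \in \mc A$ let $h_j = (h_{j,0}, h_{j,1}): D_j \to \mb C^2$ be the unique continuous map with
\begin{equation}\label{eq:h}
\ov\partial h_j = \ii a^{0,1}, \quad h_j(z_j) = 0, \quad e^{h_{j,0}} = \psi, \quad \re h_{j,1} \text{ constant on } \partial D_j.
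\end{equation}
Since $a_1 \in L^m(D_j)$ for some $m > 2$, one obtains $h_{j,1}$ from the Cauchy integral of $\ii a_1^{0,1}$ by adding a holomorphic function, given by the Schwarz formula. For broad $z_j$ define
\begin{equation}\label{eq:delta}
\delta_{j,A} = \Big( 1 + \sum_{l=1}^k \big\| e^{\rho_l(h_j)} \big\|_{L^2(U_j \setminus U_j(2))} \Big)^{-1}.
\end{equation}

\begin{rem}\label{rem:h}
A gauge transformation $e^{\ii \theta}$ changes $h_j$ into $h_j + \ii\theta$. The gauge invariance of the perturbed equation in \cite{TX}, and hence the statement of the compactness theorem, rests on this rule. In \cite{TX}, $h_{j,1}$ is written as a Cauchy integral, which in an arbitrary gauge obeys the rule only up to a holomorphic function. We therefore take that integral in the Coulomb gauge $a_1 = -{*d\phi}$, $\phi|_{\partial D_j} = 0$, where it equals $\phi - \phi(z_j)$, and extend it by the rule. The result is \eqref{eq:h}.
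\end{rem}

\subsection{The equation}

Fix a smooth function $\beta: \Sigma^* \to [0, 1]$, supported in the broad ends and equal to $1$ on $U_j(2)$ for each broad $z_j$. The superpotential lifts to a map $\wt{\mc W}_A: Y \to K_{\Sigma^*}$. Off the broad ends it is
\[
\wt{\mc W}_A([\epsilon, \epsilon', x]) = \psi^r\, W(x)\, \epsilon^{\otimes r}, \qquad \epsilon \in P_0,\ \epsilon' \in P_1,\ x \in \wt X.
\]
On a broad end $U_j$ it is $\Phi\, dz$, where
\begin{equation}\label{eq:Phi}
\Phi = \Phi_0 + \beta \sum_{l=1}^k \Phi_l, \qquad \Phi_l(z, \cdot) = e^{\rho_l(\eta(z))} F_l^{(\delta)},
\end{equation}
with $\eta = h_j + \ii \lambda_j t$ and $\delta = \delta_{j,A}$. This is single valued by $\gamma_j$-invariance. The {\bf perturbed gauged Witten equation}, for $A \in \mc A$ and a section $u$ of $Y$, is
\[
\ov\partial_A u + \nabla \wt{\mc W}_A(u) = 0, \qquad *F_A = \ii \mu^*(u),
\]
where $*$ is taken in the smooth metric.

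We will work with its local form. Take a holomorphic coordinate $z = s + \ii t$ and a trivialization of $P$. Write $A = d + \ii \alpha$ with $\alpha = \alpha_s ds + \alpha_t dt$, and write the smooth area form as $\sigma\, ds \wedge dt$. Then $\wt{\mc W}_A = \Phi\, dz$, with $\Phi$ of the form \eqref{eq:Phi} for a function $\eta$ such that
\begin{equation}\label{eq:eta}
\ov\partial \eta = \ii \alpha^{0,1}.
\end{equation}
On the ends this is \eqref{eq:h}. Elsewhere $\beta = 0$ and only $\eta_0$ matters. It is defined by $\psi^r \epsilon^{\otimes r} = e^{r\eta_0} dz$, where $\epsilon$ is the chosen frame of $P_0$, and it satisfies \eqref{eq:eta} by \eqref{eq:psi}. With $v_s = \partial_s u + \mc X_{\alpha_s}(u)$ and $v_t = \partial_t u + \mc X_{\alpha_t}(u)$, the equation reads
\begin{equation}\label{eq:local}
v_s + J v_t + 2 \nabla \Phi(u) = 0, \qquad \partial_s \alpha_t - \partial_t \alpha_s = \sigma \mu^*(u).
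\end{equation}
The energy $E(A, u)$ is the integral of the globally defined form $e\, ds \wedge dt$, where
\[
e = \tfrac12 \big( |v_s|^2 + |v_t|^2 \big) + 2 |\nabla \Phi(u)|^2 + \sigma |\mu(u)|^2.
\]
For a solution $|F_A| \leq C |\mu(u)|$ in the smooth metric. So this density and that of \cite{TX} bound each other up to a constant factor, which does not affect any statement of compactness.

A solution is {\bf bounded} if its energy is finite and $\mc F(u)$ is bounded. We take solutions to be smooth on $\Sigma^*$; see Remark \ref{rem:reg}.

\begin{defn}
Let $\lambda = \lambda_j$ for a broad puncture, and let $\delta \in (0, 1]$. A {\bf $(\lambda, \delta)$-soliton} is a map $w: \mb R \times S^1 \to \wt X$, with finite energy and relatively compact image, which solves \eqref{eq:local} with $\sigma = 0$, $\beta = 1$, $\alpha = \lambda\, dt$ and $\eta = \ii \lambda t$. It is {\bf nontrivial} if its energy $E(w)$ is positive.
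\end{defn}

\section{The uniform \texorpdfstring{$C^0$}{C0}-bound}\label{sec:C0}

\begin{thm}\label{thm:C0}
Let $E, \underline\delta > 0$. There is a constant $C$ such that $\mc F(u) \leq C$ for every bounded solution $(A, u)$ of energy at most $E$, and for every $(\lambda, \delta)$-soliton $u$ of energy at most $E$ with $\delta \geq \underline\delta$.
\end{thm}

From now on, $c$ and $C$ denote positive constants which depend only on $E$, $\underline\delta$ and the data of Section \ref{sec:setup}. We write $f = \mc F(u)$.

\subsection{Estimates for the connection}

Only the first part of the next lemma is needed for Theorem \ref{thm:C0}.

\begin{lemma}\label{lem:gauge}
Let $m \in \{2, q\}$, and let $A \in \mc A$ satisfy $\|F_A\|_{L^m(\Sigma)} \leq M$.
\begin{enumerate}
\item $\| \log |\psi| \|_{W^{2,m}(\Sigma)} + \sum_j \| \re h_j \|_{W^{2,m}(D_j)} \leq C(M)$.
\item If $m = q$, then after a gauge transformation in $\mc G$, the function $d^* a$ lies in a fixed compact subset of $C^\infty(\Sigma)$ and
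\begin{equation}\label{eq:normal}
\| a \|_{W^{1,q}(\Sigma)} + \| \psi^{\pm 1} \|_{W^{2,q}(\Sigma)} + \sum_j \| h_j \|_{W^{2,q}(D_j)} \leq C(M).
\end{equation}
The gauge transformation is smooth on $\Sigma^*$ if $A$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature of $A^\circ$ has compact support in $\Sigma^*$, so $\|da\|_{L^m(\Sigma)} \leq C(M)$. For real functions $\phi$ and $\theta$,
\begin{equation}\label{eq:CR}
\ov\partial(\phi + \ii\theta) = \ii a^{0,1} \iff d\theta = a + *d\phi.
\end{equation}

(1) Let $\phi$ be $\log|\psi|$ or $\re h_{j,1}$. By \eqref{eq:CR}, $d{*d\phi}$ equals $-da_0$ or $-da_1$ away from the punctures. This also holds across them, since $\phi$ is bounded and isolated singularities of bounded harmonic functions are removable. The elliptic estimate on $\Sigma$, or that for the Dirichlet problem on $D_j$, bounds $\phi$ in $W^{2,m} \subset C^0$ up to an additive constant. The constant is bounded because $\phi(z_j) = 0$.

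(2) Since $a$ is decaying, it lies in $L^2(\Sigma)$ and $\int_{\{s\} \times S^1} |a| \to 0$. So $da \in L^q$ in the sense of distributions on $\Sigma$. Take the Hodge decomposition $a = d\theta + a' + a''$, with $a'$ coexact and $a''$ harmonic. Then $\|a'\|_{W^{1,q}(\Sigma)} \leq C(M)$. It follows that $d\theta$ is decaying, so $\theta$ is continuous on $\Sigma$. It is smooth wherever $a$ is.

We apply three transformations. The first is $e^{-\ii\theta}$. The second is a harmonic map $\Sigma \to G$ which moves $a''$ into a fixed bounded fundamental domain of the lattice $2\pi H^1(\Sigma; \mb Z^2)$. The third is $\exp(\ii \sum_j \xi_j \chi_j)$, where the $\chi_j$ are fixed bump functions at the $z_j$, and the $\xi_j \in [0, 2\pi]^2$ are chosen so that the product of the three equals $1$ at each puncture. The product lies in $\mc G$, and the new $a$ has the stated properties. The bounds on $\psi$ and $h_j$ follow from (1), \eqref{eq:CR} and $h_j(z_j) = 0$.
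\end{proof}

The energy bounds $\|F_A\|_{L^2(\Sigma)}$. By part (1), \eqref{eq:delta} and ({\bf H4}), on each broad end we have
\begin{equation}\label{eq:bounds}
|\re \eta| \leq C, \qquad \delta \geq c, \qquad |\nabla \Phi_l| \leq C \quad (l \geq 1).
\end{equation}
These bounds also hold for the solitons in Theorem \ref{thm:C0}.

\subsection{The differential inequality}

Let $\Delta$ be the Laplacian of the cylindrical metric, so that $\Delta = \partial_s^2 + \partial_t^2$ on the ends.

\begin{prop}\label{prop:ineq}
For the solutions in Theorem \ref{thm:C0},
\begin{equation}\label{eq:ineq}
\Delta f \geq \sigma (c f^2 - C) - C\beta.
\end{equation}
The same holds for the solitons, with $\sigma = 0$ and $\beta = 1$.
\end{prop}

\begin{proof}
We use the local form \eqref{eq:local}. On the broad ends we take the cylindrical coordinate. Elsewhere any coordinate will do, since $\beta = 0$ and both sides of \eqref{eq:ineq} scale in the same way. Put
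\[
V = \tfrac12 (v_s + J v_t) = -\nabla \Phi(u), \qquad V' = \tfrac12 (v_s - J v_t).
\]
Let $\vartheta = \langle J\mc E, \cdot \rangle$, a $G$-invariant $1$-form on $\wt X$. Let $\Xi$ be the function $d\Phi(\mc E)$ evaluated along $u$, where $d\Phi$ denotes the differential along $\wt X$. From $v_s = -J v_t + 2V$ and $v_t = J v_s - 2JV$ we get
\[
\partial_s f = \langle \mc E, v_s \rangle = \vartheta(v_t) - 2 \re \Xi, \qquad \partial_t f = \langle \mc E, v_t \rangle = -\vartheta(v_s) - 2 \re (\ii\, \Xi).
\]
Therefore
\begin{equation}\label{eq:lap}
\Delta f = \big( \partial_s \vartheta(v_t) - \partial_t \vartheta(v_s) \big) - 4 \re \partial_{\bar z} \Xi.
\end{equation}

The bracket equals $d\vartheta(v_s, v_t) + \vartheta(\mc X_{\partial_s \alpha_t - \partial_t \alpha_s})$. Indeed, both expressions are independent of the trivialization, and they agree at any point where $\alpha$ vanishes. Since $\mc H$ is $J$-invariant, $d\vartheta = 2\mc H(J\cdot, \cdot)$. So Lemma \ref{lem:F}(2) gives
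\[
d\vartheta(v_s, v_t) = 2 \mc H(V', V') - 2 \mc H(V, V) \geq -2|V|^2.
\]
With the second equation of \eqref{eq:local} and \eqref{eq:coercive}, we obtain
\begin{equation}\label{eq:first}
\partial_s \vartheta(v_t) - \partial_t \vartheta(v_s) \geq -2|V|^2 + \sigma(c f^2 - C).
\end{equation}

For the last term of \eqref{eq:lap}, note that $d\Phi_l(\mc X_\xi) = \ii \rho_l(\xi) \Phi_l$. Hence \eqref{eq:eta} and the chain rule give
\[
\partial_{\bar z} \big( \Phi_l(z, u(z)) \big) = d\Phi_l(V), \qquad 0 \leq l \leq k.
\]
By Lemma \ref{lem:F}(3), $\Xi = \Phi_0 + \beta \sum_{l \geq 1} c_l \Phi_l$. Thus
\[
\partial_{\bar z} \Xi = d\Phi(V) + \beta \sum_{l \geq 1} (c_l - 1)\, d\Phi_l(V) + (\partial_{\bar z} \beta) \sum_{l \geq 1} d\Phi_l(\mc E).
\]
Now $\re d\Phi(V) = -|V|^2$ and $|\mc E| \leq C \sqrt f$. Also $|d\beta| \leq C\sigma$, because $d\beta$ has compact support. By \eqref{eq:bounds},
\begin{equation}\label{eq:second}
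-4 \re \partial_{\bar z} \Xi \geq 4|V|^2 - C\beta |V| - C \sigma \sqrt f \geq 2|V|^2 - C\beta - C\sigma \sqrt f.
\end{equation}
Add \eqref{eq:first} and \eqref{eq:second}, and absorb the term $C\sigma\sqrt f$ by changing $c$ and $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C0}}\label{subsec:C0}

\begin{lemma}\label{lem:circle}
There are $\varepsilon_0, R > 0$, depending on the same data as $C$, with the following property. Let $\{s\} \times S^1$ be a circle in $U_j(2)$ with $z_j$ broad, or in the domain of a soliton. If $\int_{S^1} e(s, t)\, dt \leq \varepsilon_0$, then $f \leq R$ on this circle.
\end{lemma}

\begin{proof}
Here $\beta = 1$, so $\Phi(z, \cdot) = \delta^r W_\gamma \circ \zeta$ with $\zeta = \delta^{-1} e^{\eta(z)}$. By \eqref{eq:bounds}, $\zeta^{-1} = g e^\xi$ with $g \in G$, $\xi \in \mb R^2$ and $|\xi| \leq C$. The map $g$ is an isometry. The map $e^\xi$ is the time-one gradient flow of $\xi \cdot \mu$, whose Hessian is bounded by ({\bf H3}). By Gronwall's inequality, the derivative of $\zeta^{-1}$ has norm at most $C$ on all of $\wt X$. So ({\bf H5}) gives $|\nabla \Phi| \geq c$ outside $\zeta^{-1} K_\gamma$, and all the sets $\zeta^{-1} K_\gamma$ lie in one compact set.

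If $\varepsilon_0$ is small, then $|\nabla \Phi(u)| < c$ at some point of the circle, and so $f \leq C$ at that point. Finally $|\partial_t \sqrt f| \leq C|v_t|$ by Lemma \ref{lem:F}(1). Hence $\sqrt f$ varies by at most $C\sqrt{\varepsilon_0}$ along the circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C0}]
{\bf Step 1.} Put $T = E/\varepsilon_0$. Consider a broad end and $s_0 \geq T + 2$, or a soliton and any $s_0$. Since the energy is at most $E$, Lemma \ref{lem:circle} applies to some $s_1 \in [s_0 - T, s_0]$ and some $s_2 \in [s_0, s_0 + T]$. By \eqref{eq:ineq} we have $\Delta f \geq -C$ on $[s_1, s_2] \times S^1$. So
\[
f - \tfrac C2 (s - s_1)(s_2 - s)
\]
is subharmonic on this annulus, and at most $R$ on its boundary. Therefore $f(s_0, \cdot) \leq R + CT^2/2$. This proves the theorem for solitons. For a solution, it bounds $f$ on the union $\Omega$ of the sets $U_j(T + 2)$ with $z_j$ broad.

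{\bf Step 2.} On $\Sigma^* \setminus \Omega$ we have $\beta \leq e^{2T + 4} \sigma$, so \eqref{eq:ineq} becomes $\Delta f \geq \sigma(c f^2 - C)$. Fix a smooth function $\ell \geq 0$ on $\Sigma^*$ which equals $s$ on every $U_j(1)$, broad or narrow. Then $\Delta \ell$ has compact support, so $|\Delta \ell| \leq C\sigma$.

Let $0 < \varepsilon \leq 1$. Since the solution is bounded, $f - \varepsilon \ell$ attains its maximum at some point $z_\varepsilon \in \Sigma^*$. If $z_\varepsilon \in \Omega$, then $f(z_\varepsilon) \leq C$ by Step 1. Otherwise, at $z_\varepsilon$,
\[
\sigma (c f^2 - C) \leq \Delta f \leq \varepsilon \Delta \ell \leq C\sigma,
\]
and again $f(z_\varepsilon) \leq C$. Hence $f \leq C + \varepsilon \ell$ on $\Sigma^*$, with $C$ independent of $\varepsilon$. Let $\varepsilon \to 0$.
\end{proof}

\section{Asymptotic behavior on broad ends}\label{sec:ends}

By Theorem \ref{thm:C0} and the vortex equation, a bounded solution of energy at most $E$ has $\|F_A\|_{L^\infty(\Sigma)} \leq C$. So we can put it in the gauge of Lemma \ref{lem:gauge}(2), with a uniform constant in \eqref{eq:normal}. We then call it {\bf normalized}. By \eqref{eq:decay}, and since $h_j$ is Lipschitz on $D_j$ and vanishes at $z_j$, a normalized solution satisfies
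\begin{equation}\label{eq:small}
|a| + |h_j| \leq C e^{-s} \quad \text{on } U_j.
\end{equation}

For normalized solutions, and for solitons as in Theorem \ref{thm:C0}, the first equation of \eqref{eq:local} satisfies the hypotheses of Lemma \ref{lem:local}. The vector fields there are $\nabla \mu_0$, $\nabla \mu_1$, the $\nabla F_l$, and their images under $J$. By \eqref{eq:normal} and \eqref{eq:decay}, the coefficients are bounded in $W^{1,q}$ on each relatively compact coordinate disk, and uniformly on all unit disks in the cylinders. The energy bounds the $L^2$-norm of $du$ on such disks.

Fix a broad puncture $z_j$, and write $\lambda = \lambda_j$ and $\gamma = \gamma_j$. Let $u$ be a normalized solution restricted to $U_j(2)$, with $\delta = \delta_{j,A}$, or a $(\lambda, \delta)$-soliton. Put
\[
y(s, t) = e^{\ii \lambda t} u(s, t), \qquad e^\circ = \tfrac12 \big( |\partial_s y|^2 + |\partial_t y|^2 \big) + 2 |\nabla W_\gamma^{(\delta)}(y)|^2.
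\]
Then $y(s, t + 2\pi) = \gamma\, y(s, t)$. Since $u$ stays in a fixed compact set, \eqref{eq:small} gives
\begin{equation}\label{eq:y}
\mc R := \partial_s y + J \partial_t y + 2 \nabla W_\gamma^{(\delta)}(y) = O(e^{-s}), \qquad \sqrt e = \sqrt{e^\circ} + O(e^{-s}).
\end{equation}
For solitons both error terms vanish. Expanding $|\mc R|^2$ and using that $W_\gamma^{(\delta)}$ is holomorphic, we find
\begin{equation}\label{eq:energy}
e^\circ = \omega(\partial_s y, \partial_t y) - 2 \partial_s \re W_\gamma^{(\delta)}(y) + 2 \partial_t \im W_\gamma^{(\delta)}(y) + \tfrac12 |\mc R|^2.
\end{equation}
By $\gamma$-invariance, $W_\gamma^{(\delta)}(y)$ and all the terms of \eqref{eq:energy} are $2\pi$-periodic in $t$.

We will treat two kinds of sequences together. In both, the energies are at most $E$ and the parameters satisfy $\delta_i \to \delta > 0$.
\begin{enumerate}
\item[(I)] The $u_i$ are the restrictions to $U_j(2)$ of normalized solutions.
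\item[(II)] The $u_i$ are $(\lambda, \delta_i)$-solitons.
\end{enumerate}

\begin{lemma}\label{lem:translate}
Let $s_i \to +\infty$ in case {\rm (I)}, and let $s_i$ be arbitrary in case {\rm (II)}. Then a subsequence of $u_i(s_i + \cdot, \cdot)$ converges in $C^1_{loc}$ to a $(\lambda, \delta)$-soliton, and the energy densities converge locally uniformly.
\end{lemma}

\begin{proof}
Lemma \ref{lem:local} gives a convergent subsequence. Pass to the limit in \eqref{eq:y}. The limit has relatively compact image and energy at most $E$, and it is smooth by elliptic regularity.
\end{proof}

\begin{lemma}\label{lem:limit}
For a normalized solution, $y(s, \cdot)$ converges in $C^1$ to a point of $\delta \mc Z_\gamma$ as $s \to +\infty$. For a soliton this holds at both ends.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:translate} to a constant sequence, with $s_i$ tending to the end in question. Since the total energy is finite, each limit has $e^\circ = 0$. So its map $y$ is a constant, which is critical for $W_\gamma^{(\delta)}$ and fixed by $\gamma$. Thus all limit points of the precompact continuous path $s \mapsto y(s, \cdot)$ lie in $\delta \mc Z_\gamma$. They form a connected set, which by ({\bf H6}) is a single point.
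\end{proof}

We denote these limits by $u_\pm$. For a solution we also write $u_+ = ev_j(A, u)$. Since elements of $\mc G$ equal $1$ at $z_j$, the limit $ev_j(A, u)$ exists for every bounded solution and is gauge invariant.

\begin{lemma}\label{lem:soliton}
Every $(\lambda, \delta)$-soliton $w$ satisfies
\[
E(w) = 4\pi \re \big( W_\gamma^{(\delta)}(w_-) - W_\gamma^{(\delta)}(w_+) \big).
\]
Hence there is $\hbar > 0$, depending only on $W_\gamma$, such that $\hbar\, \delta^r \leq E(w) \leq \hbar^{-1}$ whenever $w$ is nontrivial.
\end{lemma}

\begin{proof}
The map $y$ is single valued on the $r$-fold cover of the cylinder. By Lemma \ref{lem:limit}, the loops $y(\pm S, \cdot)$ bound disks whose areas tend to zero as $S \to \infty$. Adding these disks produces a sphere, so by ({\bf H1}) the integral of $\omega(\partial_s y, \partial_t y)$ over $[-S, S] \times S^1$ tends to zero. Now integrate \eqref{eq:energy}. The bounds follow because $W_\gamma^{(\delta)}(\delta \mc Z_\gamma) = \delta^r W_\gamma(\mc Z_\gamma)$ and $\mc Z_\gamma$ is finite.
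\end{proof}

Let $B$ be a small geodesic ball about a point of $\wt X$ fixed by $\gamma$. By averaging, $\omega$ has a $\gamma$-invariant primitive $\vartheta_B$ on $B$. When $y(s, \cdot)$ lies in $B$, define its {\bf local action}
\[
\mf a(s) = \int_0^{2\pi} \Big( \vartheta_B(\partial_t y) - 2 \re W_\gamma^{(\delta)}(y) \Big) dt.
\]
If $y(s, \cdot)$ lies in $B$ for all $s \in [s_1, s_2]$, then \eqref{eq:y}, \eqref{eq:energy} and Stokes' theorem give
\begin{equation}\label{eq:neck}
\int_{[s_1, s_2] \times S^1} e\, ds\, dt \leq 2 \big( \mf a(s_2) - \mf a(s_1) \big) + C e^{-2 s_1}.
\end{equation}
The last term is absent for solitons.

\section{Stable solutions and the proof of compactness}\label{sec:proof}

\subsection{The statement}

A {\bf chain} of $(\lambda, \delta)$-solitons from $\kappa$ to $\kappa'$ is a list $(w_1, \ldots, w_N)$ of nontrivial solitons with
\[
(w_1)_- = \kappa, \qquad (w_n)_+ = (w_{n+1})_- \quad (1 \leq n < N), \qquad (w_N)_+ = \kappa'.
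\]
The empty list counts as a chain when $\kappa = \kappa'$. A {\bf stable solution} consists of a bounded solution $(A, u)$ and, for each broad $z_j$, a chain ${\bm w}_j$ of $(\lambda_j, \delta_{j,A})$-solitons starting at $ev_j(A, u)$.

\begin{defn}\label{defn:break}
Let $u_i$ be solutions on $U_j(2)$, or solitons, with energy densities $e_i$. Put $s_i^0 = 2$ in the first case and $s_i^0 = -\infty$ in the second. The sequence {\bf breaks into} the chain $(w_1, \ldots, w_N)$ if there are real numbers $s_i^1, \ldots, s_i^N$ such that the following hold, with $s_i^{N+1} = +\infty$ and $I_i^n(S) = [s_i^n + S, s_i^{n+1} - S] \cap \mb R$.
\begin{enumerate}
\item $s_i^{n+1} - s_i^n \to \infty$ for $0 \leq n \leq N$.
\item $u_i(s_i^n + \cdot, \cdot) \to w_n$ in $C^1_{loc}$ for $1 \leq n \leq N$.
\item $\displaystyle \lim_{S \to \infty} \limsup_{i \to \infty} \int_{I_i^n(S) \times S^1} e_i\, ds\, dt = 0$ for $0 \leq n \leq N$.
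\end{enumerate}
\end{defn}

\begin{defn}\label{defn:conv}
Stable solutions $(A_i, u_i, \{{\bm w}_{i,j}\})$ {\bf converge} to $(A, u, \{{\bm w}_j\})$ if $(A_i, u_i) \to (A, u)$ in $C^\infty_{loc}(\Sigma^*)$ and the following holds at each broad $z_j$. The chains ${\bm w}_{i,j}$ eventually have constant length. The sequence $u_i|_{U_j(2)}$, and the sequences formed by the successive members of ${\bm w}_{i,j}$, each break into a chain. The concatenation of these chains, in this order, is ${\bm w}_j$.
\end{defn}

When the chains ${\bm w}_{i,j}$ are empty, this implies convergence in the sense of \cite[Definition 6.4]{TX}, which asks for condition (3) only for $n = N$.

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:X} and \ref{hyp:P}. Let $(A_i, u_i, \{{\bm w}_{i,j}\})$ be stable solutions with $\sup_i E(A_i, u_i) < \infty$. Then there are $g_i \in \mc G$, smooth on $\Sigma^*$, such that a subsequence of $(g_i^*(A_i, u_i), \{{\bm w}_{i,j}\})$ converges to a stable solution.
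\end{thm}

\subsection{Breaking of cylinders}

\begin{prop}\label{prop:break}
Let $u_i$ be a sequence of type {\rm (I)} or {\rm (II)}. In case {\rm (I)}, assume that the solutions converge in $C^\infty_{loc}$ to a normalized solution $(A, u)$ with $\delta_{j,A} = \delta$. Then a subsequence breaks into a chain of $(\lambda, \delta)$-solitons which ends at $\lim (u_i)_+$. The chain starts at $ev_j(A, u)$ in case {\rm (I)}, and at $\lim (u_i)_-$ in case {\rm (II)}.
\end{prop}

\begin{proof}
Choose $\varepsilon > 0$ so that the $B_{2\varepsilon}(\kappa)$, $\kappa \in \delta \mc Z_\gamma$, are disjoint embedded geodesic balls. Call $s$ {\it active} for $u_i$ if none of the open balls $B_\varepsilon(\kappa)$ contains the curve $y_i(s, \cdot)$.

Suppose that along a subsequence there are active points $s_i^1, \ldots, s_i^N$ satisfying condition (1) of Definition \ref{defn:break}. By Lemma \ref{lem:translate}, we may assume that (2) holds for some solitons $w_n$. The point $0$ is active for $w_n$, so $w_n$ is nontrivial. Lemma \ref{lem:soliton} gives $N \hbar\, \delta^r \leq \sum_n E(w_n) \leq E$. We can therefore choose the subsequence and the points so that $N \geq 0$ is maximal.

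There is then an $S_0$ such that, for large $i$, none of the intervals $I_i^n(S_0)$ contains an active point. Otherwise a diagonal subsequence would carry $N + 1$ active points satisfying (1). By connectedness, $y_i(s, \cdot)$ lies in a single ball $B_\varepsilon(\kappa_n)$ for all $s \in I_i^n(S_0)$. After passing to a subsequence, $\kappa_n$ is independent of $i$.

We claim that the curve $y_i(s, \cdot)$ at either endpoint of $I_i^n(S)$ tends to $\kappa_n$ in $C^1$, when first $i \to \infty$ and then $S \to \infty$. At an infinite endpoint, this curve means the constant $(u_i)_\pm$. That constant lies in $\delta_i \mc Z_\gamma \cap \ov B_\varepsilon(\kappa_n)$, so it tends to $\kappa_n$. At a finite endpoint, the limit as $i \to \infty$ is the corresponding curve of the adjacent soliton, or of $u$. This limit lies in $\ov B_\varepsilon(\kappa_n)$. By Lemma \ref{lem:limit}, it tends as $S \to \infty$ to a point of $\delta \mc Z_\gamma$, which can only be $\kappa_n$. This proves the claim.

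The claim shows that $(w_n)_- = \kappa_{n-1}$ and $(w_n)_+ = \kappa_n$, and that $\kappa_0$ and $\kappa_N$ are the asserted starting and end points. It also shows that the local actions at the two endpoints of $I_i^n(S)$ have the same iterated limit $-4\pi \re W_\gamma^{(\delta)}(\kappa_n)$. By Lemma \ref{lem:limit}, inequality \eqref{eq:neck} extends to infinite endpoints, and it gives condition (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:C0} and Lemma \ref{lem:gauge}(2), we may assume that the $(A_i, u_i)$ are normalized. By \eqref{eq:normal}, along a subsequence the forms $a_i$ converge weakly in $W^{1,q}(\Sigma)$, and the associated maps $\psi_i^{\pm 1}$ and $h_{i,j}$ converge weakly in $W^{2,q}$. All of them converge uniformly. The limits $a$, $\psi$ and $h_j$ satisfy \eqref{eq:psi}, \eqref{eq:h} and \eqref{eq:normal}. By \eqref{eq:decay}, $a$ and $\psi^{-1} d\psi$ are decaying. So $A = A^\circ + \ii a$ belongs to $\mc A$, its associated maps are $\psi$ and $h_j$, and $\delta_{j,A_i} \to \delta_{j,A} > 0$.

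By Lemma \ref{lem:local}, a further subsequence of $u_i$ converges in $C^1_{loc}$ to a section $u$. Suppose that $a_i$ and $u_i$ are bounded in $W^{m,q}_{loc}$, as they are for $m = 1$. Then so are $\psi_i$ and $h_{i,j}$, by \eqref{eq:psi} and \eqref{eq:h}. By \eqref{eq:local} and the choice of gauge, so are $da_i$, $d^* a_i$ and, in holomorphic charts, $\ov\partial u_i$. Elliptic estimates then bound $a_i$ and $u_i$ in $W^{m+1,q}_{loc}$. By induction, $(A_i, u_i) \to (A, u)$ in $C^\infty_{loc}$. The limit solves the equation, satisfies $\mc F(u) \leq C$, and has energy at most $\sup_i E(A_i, u_i)$. So it is a normalized bounded solution.

Fix a broad puncture $z_j$. By Lemma \ref{lem:soliton}, the real part of the perturbed superpotential strictly decreases along a chain. So ${\bm w}_{i,j}$ has fewer than $\# \mc Z_{\gamma_j}$ members, and we may assume that its length is constant. By the same lemma, these members have uniformly bounded energies. Apply Proposition \ref{prop:break} to $u_i|_{U_j(2)}$ and then to each sequence of members. For every $i$, each of these maps ends where the next one starts, so the same is true of the resulting chains. Their concatenation is a chain ${\bm w}_j$ starting at $ev_j(A, u)$.

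Repeating this at each broad puncture gives a stable solution $(A, u, \{{\bm w}_j\})$, and the subsequence converges to it. \qed

\begin{rem}\label{rem:reg}
Nothing is lost by assuming smoothness. A bounded solution of class $W^{1,q}_{loc}$ has bounded curvature, so Lemma \ref{lem:gauge}(2) applies to it. In that gauge the induction above shows that it is smooth on $\Sigma^*$.
\end{rem}

\appendix

\section{Standard analytical results}\label{app}

Besides the Sobolev embeddings and Hodge theory, we quote the following two results.

\medskip
\noindent{\bf Elliptic estimates} (\cite[Chapter 9]{GT}, \cite[Appendix B]{MS}). Let $1 < m < \infty$. In the spaces $W^{n,m}_{loc}$, the operators $\ov\partial$ and $d \oplus d^*$ gain one derivative and $\Delta$ gains two, with the corresponding interior estimates. Moreover, $\|\phi\|_{W^{2,m}} \leq C \|\Delta \phi\|_{L^m}$ if $\phi$ has mean zero on a closed connected surface, or if $\phi$ is defined on a disk and vanishes on its boundary. In particular, $\|a\|_{W^{1,m}} \leq C \|da\|_{L^m}$ for coexact $1$-forms on a closed surface.

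\medskip
\noindent{\bf Removal of singularities} (Gromov; see \cite[Theorem 4.1.2]{MS}). A holomorphic map from $\mb C$ to a K\"ahler manifold, with finite energy and relatively compact image, extends holomorphically to $\mb{CP}^1$.

\medskip
The next lemma is the usual bubbling argument; compare \cite[Section 4.2]{MS}.

\begin{lemma}\label{lem:local}
Let $D \subset \mb C$ be an open disk, let $K \subset \wt X$ be compact, and let $Y_1, \ldots, Y_n$ be smooth vector fields on $\wt X$. Suppose that smooth maps $u_i: D \to K$ satisfy
\[
\partial_s u_i + J \partial_t u_i = \sum_{m=1}^n b_{i,m}(z)\, Y_m(u_i),
\]
where the real functions $b_{i,m}$ are bounded in $W^{1,q}(D)$ and the $du_i$ are bounded in $L^2(D)$. Then a subsequence converges in $C^1_{loc}(D)$.
\end{lemma}

\begin{proof}
Suppose first that the $du_i$ are locally uniformly bounded. A subsequence converges locally uniformly, so we may work in holomorphic charts. There $\ov\partial u_i$ is bounded in $W^{1,q}_{loc}$. Hence $u_i$ is bounded in $W^{2,q}_{loc}$, and a subsequence converges in $C^1_{loc}$.

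Otherwise there is a closed disk $D' \subset D$ on which the maximum of ${\rm dist}(z, \partial D')\, |du_i(z)|$ tends to infinity along a subsequence. Let it be attained at $z_i$, and put $R_i = |du_i(z_i)|$ and $\varepsilon_i = \frac12 {\rm dist}(z_i, \partial D')$. Then $\varepsilon_i R_i \to \infty$, and $|du_i| \leq 2R_i$ on $B_{\varepsilon_i}(z_i)$. The maps $z \mapsto u_i(z_i + z/R_i)$ on $B_{\varepsilon_i R_i}(0)$ have derivatives bounded by $2$. They satisfy equations of the same form, with coefficients tending to zero in $W^{1,q}_{loc}$. By the first case, a subsequence converges in $C^1_{loc}$ to a holomorphic map $\mb C \to K$ of finite energy, whose derivative at $0$ has norm $1$. This map extends to a nonconstant holomorphic sphere in $X \times \mb C$, contradicting ({\bf H1}).
\end{proof}

\end{document}
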